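\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,textwidth=5.9in]{geometry}
\usepackage{hyperref}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vep}{\varepsilon}
\newcommand{\sHom}{\mathcal H\!\mathit{om}}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\dD}{{}^dD}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cone}{Cone}
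\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Singular support beyond varieties]{The singular support of an $\ell$-adic sheaf beyond varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the singular support of an $\ell$-adic sheaf exists and has pure middle dimension on smooth schemes over an irreducible excellent base (for universally locally acyclic sheaves), on all regular $F$-finite schemes, and on regular excellent $\QQ$-schemes with enough derivations. This includes power series rings and rigid analytic spaces of characteristic zero. The proof is local and rests on the perverse amplitude of the obstruction to dualizability.
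\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The singular support, introduced on manifolds by Kashiwara and Schapira \cite{KS}, records the codirections in which a sheaf varies. Beilinson \cite{Be} constructed it for torsion \'etale sheaves on a smooth variety over a field, and proved that all its components have the dimension of the variety. Barrett \cite[\S1.5]{Ba} extended this theorem to $\ell$-adic coefficients. Their proof of the dimension statement passes to a projective space and puts the singular support in general position by a Veronese embedding, which ties it to varieties.

Less is known for other schemes. Hu and Yang \cite{HY} defined a relative singular support for smooth morphisms and proved that it exists over a dense open subset of the base. Saito defined micro-supports in mixed characteristic \cite{Sa1} and constructed a saturated relative singular support \cite{Sa2}. Ooe and Takeuchi \cite{OT} proved that Saito's absolute singular support exists on regular schemes whose reduced characteristic $p$ fiber is of finite type over an $F$-finite field. They also bounded its dimension from above for schemes of finite type over a complete discrete valuation ring of mixed characteristic with algebraically closed residue field. For rigid spaces, Bhatt and Hansen \cite{BH} expected Zariski-constructible sheaves to be holonomic, and Zhou \cite{Zh} has developed a microlocal theory.

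We prove existence and exact equidimensionality over the whole of an irreducible excellent base, which may be singular and of mixed characteristic, and on regular schemes of equal characteristic which need not be of finite type over any field. The main new point is the equidimensionality.

\subsection{}\label{s:conv}
Fix a prime $\ell$. Schemes are separated over $\ZZ[\frac1\ell]$. Apart from schemes over the valuation rings of \S\ref{s:val}, they are noetherian, excellent and of finite dimension. Let $E/\QQ_\ell$ be finite, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\kappa$. The coefficient ring $\Lambda$ is one of $\kappa,\cO,E$. (Sheaves with coefficients in an infinite algebraic extension come from a finite one, so our results apply to them too.)

A \emph{sheaf} is an object of the constructible derived category $D(X)$ of \cite[\S1.1]{Ba}. Functors are derived, supports are closed, and evident pullbacks are often omitted. We write $\cF^\vee=\sHom(\cF,\Lambda)$, $\cF/\varpi=\cF\otimes_\cO\kappa$ and $\tw e=(e)[2e]$.

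\subsection{}\label{s:settings}
We work in any one of three settings. Each has a base $S$ and a category of \emph{manifolds} $X$, which carry a locally free module $\Omega_X$ of finite rank.
\begin{enumerate}[label=(\Alph*)]
\item $S$ is irreducible. Manifolds are smooth $S$-schemes, $\Omega_X=\Omega_{X/S}$, and morphisms are $S$-morphisms.
\item $S=\Spec\FF_p$. Manifolds are regular $\FF_p$-schemes with finite Frobenius, $\Omega_X=\Omega_{X/\FF_p}$, and all morphisms are allowed. (Here excellence and finite dimension are automatic \cite{Ku}.)
\item $S=\Spec\QQ$. A manifold is a regular $\QQ$-scheme $X$ with a finite locally free quotient $\Omega_X$ of $\Omega_{X/\QQ}$, such that $\Omega_X^\vee$ is closed under brackets and $\fm_x/\fm_x^2\to\Omega_X\otimes k(x)$ is injective at closed points. Morphisms are those for which pullback of differentials passes to the quotients.
\end{enumerate}
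Setting (B) contains every regular scheme of finite type over $\FF_q[[t_1,\dots,t_m]]$, and the spectra of smooth affinoid algebras over a perfect nonarchimedean field of characteristic $p$. Setting (C) contains the spectra of power series rings and of smooth affinoid algebras over fields of characteristic zero, with their continuous differentials.

Let $T^*X$ be the vector bundle with sheaf of sections $\Omega_X$. A morphism $f:U\to Y$ is a \emph{submersion} if $f^*\Omega_Y\to\Omega_U$ is injective on all fibers. In (B) and (C), open immersions, localizations and completions are examples.

\subsection{}\label{s:acyc}
Our morphisms need not be of finite type, so we use the following form of universal local acyclicity.
\begin{definition}
Let $f:U\to Y$ and $\cB\in D(U)$. We call $f$ \emph{$\cB$-acyclic} if for every $Y'$ of finite type over $Y$, every open immersion $j:V\to Y'$ and every $\cA\in D(V)$, the natural map
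$\cB\otimes f^*j_*\cA\to j_*(\cB\otimes f^*\cA)$ is an isomorphism on $U\times_YY'$.
\end{definition}
For $\Lambda=\kappa$ this is the classical notion \cite[\S1.2]{Sa2}. For smooth $f$ and any $\Lambda$ it is the notion of \cite{HS,Ba}; see \S\ref{s:sorites}.

In (A), let $D(X/S)\subset D(X)$ consist of the sheaves which are universally locally acyclic over $S$. It carries the relative perverse t-structure, in which a sheaf is perverse when all its restrictions to fibers are \cite[Theorem 1.9]{HS}. In (B) and (C), put $D(X/S)=D(X)$, with the perverse t-structure of \S\ref{s:gabber}.

\subsection{}
A \emph{test pair} is a diagram of manifolds $X\xleftarrow hU\xrightarrow fY$. Let $C\subset T^*X$ be closed and conical. The pair is \emph{$C$-transversal} at a geometric point $u$ if the only solution of $h^*\xi=f^*\eta$ with $\xi\in C_{h(u)}$ and $\eta\in T^*_{f(u)}Y$ is $\xi=0$, $\eta=0$. This is an open condition on $u$.

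As in \cite{Be}, a sheaf $\cF$ is \emph{micro-supported} on $C$ if $f$ is $h^*\cF$-acyclic for every test pair which is $C$-transversal everywhere. The smallest such $C$, if there is one, is the \emph{singular support} $SS(\cF)$. In (A) the pair $X\xleftarrow{\id}X\to S$ is $T^*X$-transversal, so only sheaves in $D(X/S)$ can have a singular support.

\subsection{}\label{s:main}
Our main result is the following.
\begin{theorem}
Let $X$ be a manifold in one of the settings \textup{(A)}, \textup{(B)}, \textup{(C)}, with $\Omega_X$ of rank $n$, and let $\cF\in D(X/S)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The singular support $SS(\cF)$ exists.
\item Every irreducible component of $SS(\cF)$ has codimension exactly $n$ in $T^*X$.
\item For a submersion $g:X'\to X$, $SS(g^*\cF)$ is the image $g^\circ SS(\cF)$ of $SS(\cF)\times_XX'$ in $T^*X'$.
\item $SS(\cF^\vee)=SS(\cF)$.
\item $SS(\cF)=\bigcup_iSS(\pH^i\cF)$. If $\Lambda$ is a field and $\cF$ is an extension of $\cF''$ by $\cF'$, both perverse in $D(X/S)$, then $SS(\cF)=SS(\cF')\cup SS(\cF'')$.
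\item If $\Lambda=\cO$, then $SS(\cF)=SS(\cF/\varpi)\supset SS(\cF[\ell^{-1}])$, with equality if $\cF/\varpi$ is perverse. In any case, some integral model of $\cF[\ell^{-1}]$ has the same singular support as $\cF[\ell^{-1}]$.
\item In \textup{(A)}, for any morphism of bases $S'\to S$ one has $SS(\cF_{S'})\subset SS(\cF)_{S'}$. Equality holds for regular morphisms and universal homeomorphisms, hence for field extensions.
\end{enumerate}
\end{theorem}
For $S$ a field, (A) recovers the theorem of \cite[\S1.5]{Ba} except for the comparison with the weak singular support, which we do not generalize. We also do not treat the absolute singular support in mixed characteristic. The analogue of (ii) is false there: on $\Spec\ZZ_p$, the constant sheaf and the skyscraper sheaf have singular supports of different dimensions.

Part (ii) in setting (A) is not a fiberwise statement. Let $S=\Spec\FF_p[s]$ and $X=\A^1_S$, and let $\cF$ be the extension by zero of the Artin--Schreier sheaf $\cL_\psi(x/s)$. It lies in $D(X/S)$ \cite[\S2.4]{KL}. It vanishes on the fiber $X_0$ but is not lisse near any point of $X_0$. So $SS(\cF)$ is the union of the zero section and all of $T^*X_0$. In general, (ii) says that a component whose generic point lies over a point of codimension $c$ in $S$ has dimension exactly $n+c$ in that fiber.

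The next statement gives a precise form of the expectation of Bhatt and Hansen.
\begin{corollary}
Let $\mathcal X$ be a smooth rigid space of pure dimension $n$ over a nonarchimedean field of characteristic zero, and let $\cF$ be a bounded Zariski-constructible complex of $\kappa$-sheaves. The singular supports of the algebraizations of $\cF$ over the affinoid opens glue to a Zariski-closed conical subset of $T^*\mathcal X$ of pure dimension $n$.
\end{corollary}
\begin{proof}
Over an affinoid open $\operatorname{Sp}R$, the complex $\cF$ comes from a unique object of $D(\Spec R)$ \cite[\S3]{BH}. An inclusion of affinoid opens induces a submersion in setting (C). Apply (ii) and (iii).
\end{proof}

\subsection{}
Lu and Zheng \cite{LZ} identified universal local acyclicity with dualizability. We consider the sheaf $M(\cF,\cF)$, on the complement of the zero section in $T^*X$, which obstructs dualizability along the universal family of hyperplanes. Its support is the nonzero part of $SS(\cF)$. For perverse $\cF$ over a field it lies in perverse degrees $n$ and $n+1$, and the identity of $\cF$ gives a section in ordinary degree zero which vanishes nowhere on the support. So components have dimension $n$ or $n+1$. On a component of dimension $n+1$, the extensions defining unipotent Jordan blocks would split microlocally, contradicting the finiteness of nearby cycles.

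The sheaf $M$ is a relative of the $\mu\mathit{hom}$ of \cite{KS}. On varieties of characteristic $p$, Saito, Xiong and Yang \cite{SXY} proved that $\mu\mathit{hom}(\cF,\cF)$ has support $SS(\cF)$. A similar cone underlies the non-acyclicity classes of Yang and Zhao \cite{YZ}. The existence argument of \S\ref{s:exist} is a local form of \cite[\S3.5]{Be}, and its incidence hypersurface is also used in \cite[\S2]{OT}. Jordan blocks were brought to nearby cycles by Beilinson \cite{Be2}, and our descent arguments follow Gabber \cite{ILO}.

\section{Constructible sheaves}
This section collects what we need about sheaves on excellent schemes and about manifolds.

\subsection{}\label{s:gabber}
We use the following theorems from \cite{ILO}. Those about sheaves pass from $\kappa$ to $\cO$ and $E$ in the usual way \cite[\S6.7]{BS}, \cite{Fa}.
\begin{itemize}
\item The six operations preserve constructibility, absolute purity holds, and a scheme with a dimension function has a dualizing complex. On a regular scheme, $\cF^{\vee\vee}=\cF$ (Exp.~XIII, XVI--XVIII).
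\item Pullback along a regular morphism commutes with $j_*$, $i^!$ and $\sHom$, for $j$ open and $i$ closed. This is \emph{regular base change}, a consequence of Popescu's theorem.
\item Given a closed subset $Z\subset X$, there is an $h$-hypercover of $X$ by regular schemes, on each connected component of which the preimage of $Z$ is everything or the support of a strict normal crossings divisor (Exp.~VII). Such hypercovers satisfy cohomological descent for $\kappa$-sheaves (Exp.~XII).
\item If $\Lambda$ is a field and $j$ is an affine open immersion, then $j_*$ and $j_!$ are t-exact for the perverse t-structure of a dimension function (Exp.~XV and duality).
\end{itemize}
On a manifold we use the dimension function
\[d(x)=\operatorname{rank}\Omega_X-\dim\cO_{X,x}.\]
It is compatible with closed immersions of manifolds. A sheaf lies in $\dD^{\le a}$ if its stalk at each $x$ lies in degrees $\le a-d(x)$, and in $\dD^{\ge a}$ if its costalk at each $x$ lies in degrees $\ge a-d(x)$. In (B) and (C), `perverse' refers to this t-structure.

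\subsection{}\label{s:jac}
Submersions behave like smooth morphisms.
\begin{lemma}
In \textup{(B)} and \textup{(C)}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\fm_x/\fm_x^2\to\Omega_X\otimes k(x)$ is injective at every point $x$.
\item A regular scheme $Y'$ of finite type over a manifold $Y$ is a manifold. If $U\to Y$ is a submersion, then $U\times_YY'$ is a manifold, and its module $\Omega$ is the pushout of $\Omega_U\leftarrow\Omega_Y\to\Omega_{Y'}$.
\end{enumerate}
In all three settings, a submersion is a regular morphism.
\end{lemma}
\begin{proof}
In (A) a submersion is smooth. In (B), part (a) holds because $k(x)$ is separable over $\FF_p$.

In (C), choose regular parameters $y_i$ at a closed point and extend them to functions whose differentials form a basis of $\Omega_X$. The dual derivations commute, since their brackets lie in $\Omega_X^\vee$ and kill these functions. So the common kernel $k$ of the $\partial_{y_i}$ in the completed local ring is a coefficient field, and the $\partial_{y_i}$ are the partial derivatives of $k[[y]]$. Nagata's Jacobian criterion \cite[\S30]{Ma} gives (a) at all primes of $k[[y]]$. Since the formal fibers are reduced, (a) follows at all generizations of the closed point.

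For (b), define $\Omega$ for a $Y$-scheme of finite type by pushout along $\Omega_{Y/S}\to\Omega_Y$. Affine spaces over $Y$ are manifolds; in (C) this uses the separability of residue field extensions. By (a), a closed subscheme of a manifold is regular exactly when it is locally cut out by functions with independent differentials, and it is then a manifold. Locally embed $Y'$ in $\A^m_Y$. Its equations still have independent differentials on $\A^m_U$, which proves (b).

By (a), a submersion $U\to Y$ takes regular parameters to part of a regular system of parameters, so it is flat. Every finite extension of a residue field of $Y$ is the function field of some $Y'$ as in (b). Hence the fibers are geometrically regular.
\end{proof}

\subsection{}\label{s:taylor}
A \emph{chart} is an affine manifold $X$ with functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega_X$. To a morphism $h:U\to X$ between charts we attach a manifold $P_U$ with maps $U\xleftarrow{p_1}P_U\xrightarrow{p_2}X$ such that
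\[\Omega_{P_U}=p_1^*\Omega_U\oplus p_2^*\Omega_X,\]
and such that the functions $\vep_i=p_2^*x_i-p_1^*h^*x_i$ cut out a section $\sigma$ of $p_1$ with $p_2\sigma=h$. We put $P=P_X$.

In (A), take $U\times_SX$ and remove the part of $\{\vep=0\}$ outside the graph of $h$. In (B) and (C), write $X=\Spec R$ and $U=\Spec R_U$. There is a Taylor homomorphism $\tau:R\to R[[\vep]]$ with $\tau\equiv\id$ modulo $\vep$ and $\tau(x_i)=x_i+\vep_i$. In (B) it exists uniquely, because the $x_i$ form a $p$-basis and so $\FF_p[x]\to R$ is formally \'etale. In (C) it is $\sum_\alpha\vep^\alpha\partial^\alpha/\alpha!$. Put $P_U=\Spec R_U[[\vep]]$, with $p_2$ induced by $h\circ\tau$. This scheme is regular and excellent \cite{KuS}. In (C) its module $\Omega$ is defined by the coordinate derivations of $U$, acting on coefficients, and the $\partial/\partial\vep_i$.

We need two compatibilities. In (A) they are evident after shrinking around the diagonal. In (B) and (C) they follow from uniqueness and from Taylor's formula, respectively.
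\begin{enumerate}[label=(\alph*)]
\item Let $P_U^{(2)}$ be a neighborhood of the diagonal in $P_U\times_UP_U$ in (A), and $\Spec R_U[[\vep,\vep']]$ otherwise. It has two projections to $P_U$. There is a morphism $P_U^{(2)}\to P$, pulling $\vep$ back to $\vep'-\vep$, whose composites with $p_1,p_2:P\to X$ are the composites of these projections with $p_2:P_U\to X$.
\item Let $X'\to X$ be a submersion of charts, the coordinates of $X'$ extending those of $X$, and let $P'$ be the manifold $P$ of the chart $X'$. There is a submersion $P'\to P$ compatible with $p_1$ and $p_2$.
\end{enumerate}

\subsection{}\label{s:jordan}
Let $W$ be strictly local, let $y$ lie in its maximal ideal, and let $j:W[1/y]\to W$ be the inclusion. Let $\cL_m$ be the local system $\Lambda[T]/T^m$ on $W[1/y]$ on which the fundamental group acts through the Kummer character of $y$, a fixed generator of $\ZZ_\ell(1)$ acting by $1+T$. For a complex of vector spaces, $\dim$ means the total dimension of its cohomology.
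\begin{lemma}
If $\Lambda$ is a field and $\cK\in D(W)$, then $b(m)=\dim\Gamma(W[1/y],\cK\otimes\cL_m)$ is bounded independently of $m$.
\end{lemma}
\begin{proof}
Reducing an integral model modulo $\varpi$ can only increase $b(m)$, so assume $\Lambda=\kappa$. We claim that in each degree $a$, one power of $T$ kills $H^a(W[1/y],\cK\otimes\cL_m)$ for all $m$. A constructible $\kappa$-sheaf in degree zero has a right resolution by sheaves $\pi_*\Lambda$ with $\pi$ finite. So it suffices to prove the claim for $\cK=\Lambda$ and every $W$.

The group in question is then the cohomology of $\Cone(j_!\cL_m\to j_*\cL_m)$. Take a hypercover $W_\bullet$ as in \S\ref{s:gabber} for $Z=\{y=0\}$. Both $j_!\cL_m$ and $j_*\cL_m$ are computed by descent from their analogues on $W_\bullet$, hence so is the cone. Only finitely many $W_c$ contribute to degree $a$. At a point of $W_c$ where $y$ is a unit times $z_1^{a_1}\cdots z_r^{a_r}$ with $r\ge1$, purity identifies the stalk of the cone with the cohomology of $\ZZ_\ell(1)^r$ acting on $\cL_m$. It is killed by $(1+T)^{a_1}-1$, hence by $T^{a_1}$. The multiplicities on $W_c$ are bounded, and the other stalks vanish. The claim follows.

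The degrees that occur are bounded independently of $m$, because $\cL_m$ is an iterated extension of $\Lambda$. So one power $T^\nu$ kills all these groups. For $m\ge\nu$, the kernel and cokernel of $T^\nu$ on $\cL_m$ are isomorphic to $\cL_\nu$. Computing the cohomology of the cone of $T^\nu$ in two ways gives $2b(m)\le2b(\nu)$.
\end{proof}

\section{Universal local acyclicity}
We first treat the test pairs that are transversal to the whole cotangent bundle. We then prove a version of the dualizability criterion which applies to single morphisms and involves only a neighborhood of the diagonal.

\subsection{}\label{s:sorites}
Acyclicity is local on the source for smooth covers, is stable under base change of finite type, and is preserved by cones. A regular morphism is $\Lambda$-acyclic.
\begin{lemma}
Let $f:U\to Y$ be a morphism.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ is $\cB$-acyclic and $g:Y\to Y_1$ is regular, then $gf$ is $\cB$-acyclic.
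\item If $\rho:U'\to U$ is proper and $f\rho$ is $\cB'$-acyclic, then $f$ is $\rho_*\cB'$-acyclic. The converse holds for closed immersions.
\item If $f$ is regular and $\cB$-acyclic, then for $\cG,\cA\in D(Y)$ the natural map
\[\sHom(f^*\cG,f^*\cA)\otimes\cB\to\sHom(f^*\cG,f^*\cA\otimes\cB)\]
is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is regular base change. Part (b) is proper base change and the projection formula. For (c), the functor $\cA\mapsto f^*\cA\otimes\cB$ commutes with $k_*$ for every immersion $k$, hence with $k^!$. So it commutes with $\sHom(k_!\cL,-)=k_*(\cL^\vee\otimes k^!-)$ for lisse $\cL$. The sheaves $k_!\cL$ generate $D(Y)$, and the same argument applies to $\Lambda$ in place of $\cB$.
\end{proof}
For $f$ of finite type, universal local acyclicity in the sense of \cite{HS} implies acyclicity \cite[\S3.13]{Ba}. For smooth $f$ the converse holds: part (c) for a projection $U\times_YU\to U$, with $\cG=\cB$ and $\cA=\Lambda$, is the dualizability criterion of \cite[\S3.4]{Ba}. We also recall that in (A) the categories $D(X/S)$ are stable under external products and under $\cF\mapsto\cF^\vee$, and that this duality is an involution commuting with base change \cite[Proposition 3.4]{HS}.

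\subsection{}\label{s:kunneth}
\begin{proposition}
Every $\cF\in D(X/S)$ is micro-supported on $T^*X$.
\end{proposition}
\begin{proof}
Let $(h,f)$ be $T^*X$-transversal, so that $h^*\Omega_X\oplus f^*\Omega_Y\to\Omega_U$ is injective on fibers. In (A) the map $U\to X\times_SY$ is smooth, and the assertion is clear.

In (B) and (C) we may assume $\Lambda=\kappa$. Fix $Y',j,\cA$ as in Definition~\ref{s:acyc}. For $X'$ of finite type over $X$, let $f_{X'}$ denote the projection $X'\times_XU\times_YY'\to Y'$. Resolving $\cF$ on the right by sheaves $\pi_*\Lambda$ with $\pi$ finite, we reduce to showing that
\[f_{X'}^*j_*\cA\to j_*f_{X'}^*\cA\]
is an isomorphism for every $X'$. If $X'$ is regular, then $X'\times_XU\to Y$ is a submersion by Lemma~\ref{s:jac}(b), and regular base change applies. In general, take an $h$-hypercover $a:X_\bullet\to X'$ by regular schemes. Descent, used twice, gives
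\[f_{X'}^*j_*\cA=a_*f_{X_\bullet}^*j_*\cA=a_*j_*f_{X_\bullet}^*\cA=j_*a_*f_{X_\bullet}^*\cA=j_*f_{X'}^*\cA.\qedhere\]
\end{proof}

\subsection{}\label{s:nuclear}
A \emph{tube} over a scheme $Z$ is a scheme $H$ with maps $q_1,q_2:H\to Z$, a common section $\delta$, and functions $\vep_1,\dots,\vep_e$ cutting out $\delta(Z)$, such that both maps $(q_a,\vep):H\to\A^e_Z$ are regular. Morphisms of tubes respect all these data. A tube restricts to open subsets and to strict localizations of $Z$. It \emph{lies over} $f:Z\to Y$ if $fq_1=fq_2$, and then it can be pulled back along any $Y'\to Y$ of finite type.

The cycle class $\delta_*\Lambda\to\Lambda\tw e$ gives maps $\gamma_\cB:\delta_*\cB\to q_2^*\cB\tw e$. By purity for the zero section of $\A^e_Z$ and regular base change, they induce isomorphisms
\begin{equation}\label{e:purity}
\cB\xrightarrow{\ \sim\ }\delta^!q_2^*\cB\tw e.
\end{equation}
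Thus $u\mapsto\tilde u=\gamma_{\cB'}\circ\delta_*u$ is a bijection from morphisms $\cB\to\cB'$ to morphisms
$\delta_*\Lambda\otimes q_1^*\cB=\delta_*\cB\to q_2^*\cB'\tw e$.
\begin{definition}
A morphism $u:\cB\to\cB'$ is \emph{nuclear} if there are a sheaf $\cC$, a pairing $\cC\otimes\cB\to\Lambda$ and a map $k:\delta_*\Lambda\to q_1^*\cC\otimes q_2^*\cB'\tw e$ such that $\tilde u$ is obtained by tensoring $k$ with $q_1^*\cB$ and applying the pairing.
\end{definition}
Nuclear morphisms remain nuclear after pullback along a morphism of tubes, and after composition with any $\cB'\to\cB''$. Put
\begin{align*}
N(\cB,\cB')&=\Cone\big(q_1^*\cB^\vee\otimes q_2^*\cB'\to\sHom(q_1^*\cB,q_2^*\cB')\big),\\
M(\cB,\cB')&=\delta^!N(\cB,\cB')\tw e.
\end{align*}
Both are exact in each variable. The map $\tilde u$ defines a class in $H^0(Z,M(\cB,\cB'))$. If this class vanishes, then $u$ is nuclear, with $\cC=\cB^\vee$.

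\subsection{}\label{s:factor}
\begin{lemma}
Suppose the tube lies over $f:Z\to Y$. Let $\cG,\cA\in D(Y)$, and put $\Phi(\cB)=\sHom(f^*\cG,f^*\cA\otimes\cB)$. If $u:\cB\to\cB'$ is nuclear, then $\Phi(u)$ factors through the natural map $c:\Phi(\Lambda)\otimes\cB'\to\Phi(\cB')$.

In particular, if $f$ is regular and $\id_\cB$ is nuclear, then $f$ is $\cB$-acyclic.
\end{lemma}
\begin{proof}
Since $fq_1=fq_2$, regular base change identifies both $q_1^*\Phi(\Lambda)$ and $q_2^*\Phi(\Lambda)$ with $\sHom_H(\cG,\cA)$. The pairing gives a map $\Phi(\cB)\otimes\cC\to\Phi(\Lambda)$. Consider the composite
\begin{multline*}
w:\ \delta_*\Lambda\otimes q_1^*\Phi(\cB)\xrightarrow{k}q_1^*(\Phi(\cB)\otimes\cC)\otimes q_2^*\cB'\tw e\\
\to q_1^*\Phi(\Lambda)\otimes q_2^*\cB'\tw e=q_2^*(\Phi(\Lambda)\otimes\cB')\tw e.
\end{multline*}
By \eqref{e:purity}, $w=\tilde r$ for a unique $r:\Phi(\cB)\to\Phi(\Lambda)\otimes\cB'$, and then $\widetilde{cr}=q_2^*c\circ w$. We compare this with $\widetilde{\Phi(u)}$. Both maps have target $\sHom_H(\cG,\cA\otimes q_2^*\cB')\tw e$, so they correspond to maps
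\[\delta_*\Lambda\otimes q_1^*\Phi(\cB)\otimes\cG\to\cA\otimes q_2^*\cB'\tw e.\]
Each of these begins with the evaluation $q_1^*\Phi(\cB)\otimes\cG\to\cA\otimes q_1^*\cB$. The first continues with $k$ and the pairing, and the second with $\id_\cA\otimes\tilde u$. These agree because $u$ is nuclear. Hence $cr=\Phi(u)$.

For the last assertion, change base to $Y'$. Take for $\cG$ the constant sheaf on $Y'\smallsetminus V$, and replace $\cA$ by $j_*\cA$. Then $\Phi(\cB)$ is the fiber of the map in Definition~\ref{s:acyc}, and $\Phi(\Lambda)=0$. So the identity of $\Phi(\cB)$ is zero.
\end{proof}

\section{Singular support}
We now prove Theorem~\ref{s:main}. Being micro-supported on a given set is a Zariski-local condition on $X$, so we work on a chart; the constructions glue by \S\ref{s:min}. For $n=0$, Proposition~\ref{s:kunneth} shows that $\cF$ is lisse with singular support $\supp\cF$, and the theorem is immediate. We assume $n\ge1$.

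In (A), fix a dense open $j_S:S^\circ\to S$ with $S^\circ_{\mathrm{red}}$ regular, and put $\cJ=j_{S*}\Lambda$. In (B) and (C), put $\cJ=\Lambda$. The letter $\cI$ stands for either $\Lambda$ or $\cJ$. For $\cA\in D(X/S)$ we have $\sHom(\cA,\cI)=\cA^\vee\otimes\cI$, by the acyclicity of $\cA^\vee$ over $S$.

\subsection{}\label{s:H}
Let $Q=X\times(\A^n\smallsetminus0)$ be the complement of the zero section in $T^*X$, with fiber coordinates $\xi$. For a morphism $h:U\to X$ between charts, put $Q_U=U\times(\A^n\smallsetminus0)$ and
\[H_U=\{\xi\cdot\vep=0\}\subset P_U\times(\A^n\smallsetminus0).\]
The maps $p_1,p_2,\sigma$ induce $q_1:H_U\to Q_U$, $q_2:H_U\to Q$ and $\delta:Q_U\to H_U$. The scheme $H_U$ is a manifold, with
\begin{equation}\label{e:omega}
\Omega_{H_U}=\Big(\Omega_U\oplus\Omega_X\oplus\bigoplus_i\cO_{H_U}\,d\xi_i\Big)\Big/\big(-h^*\xi,\ \xi,\ \vep\cdot d\xi\big).
\end{equation}
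So $q_1$ is a submersion. Where $\vep\ne0$, the map $H_U\to P_U$ is smooth.

Put $H=H_X$. Over $Q_i=\{\xi_i\ne0\}$, the $\vep_j$ with $j\ne i$ make $H$ a tube over $Q_i$, with $e=n-1$. This defines $N(\cA,\cB)$ on $H$ and $M(\cA,\cB)$ on $Q$ for $\cA,\cB\in D(X)$.

Let $\cA,\cB\in D(X/S)$. Proposition~\ref{s:kunneth} for the pair $(p_2,p_1)$ and Lemma~\ref{s:sorites}(c) give
\begin{equation}\label{e:product}
p_1^*\cA^\vee\otimes p_2^*\cB\otimes\cI=\sHom(p_1^*\cA,p_2^*\cB\otimes\cI)\quad\text{on }P.
\end{equation}
Since $H\to P$ is smooth away from $\delta(Q)$, it follows that $N(\cA,\cB\otimes\cI)$ is supported on $\delta(Q)$. Up to shift and twist it is $\delta_*M(\cA,\cB\otimes\cI)$. Define
\[\Sigma(\cF)=\supp M(\cF,\cF)\subset Q,\qquad C(\cF)=\Sigma(\cF)\cup(\text{zero section over }\supp\cF).\]
The set $\Sigma(\cF)$ is $\GG_m$-stable and lies over $\supp\cF$. So $C(\cF)$ is closed and conical in $T^*X$.

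\begin{lemma}
Let $Q^\circ\subset Q_i$ be open. Then $\id_\cF$ is nuclear on $Q^\circ$ if and only if $Q^\circ\cap\Sigma(\cF)=\emptyset$. In that case $q_1:H_U\to Q_U$ is $q_2^*\cF$-acyclic on $q_2^{-1}(Q^\circ)$, for every $h$. Moreover,
\begin{equation}\label{e:support}
\supp M(\cA,\cF\otimes\cI)\subset\Sigma(\cF)\quad\text{for all }\cA\in D(X/S).
\end{equation}
\end{lemma}
\begin{proof}
If $Q^\circ$ misses $\Sigma(\cF)$, then $\id_\cF$ is nuclear there by \S\ref{s:nuclear}. Now suppose it is nuclear. Over $\xi_i\ne0$, the scheme
\[\{\xi\cdot\vep=\xi\cdot\vep'=0\}\subset P_U^{(2)}\times(\A^n\smallsetminus0),\]
with the functions $\vep'_j-\vep_j$ for $j\ne i$, is a tube over $H_U$ lying over $q_1$. By \S\ref{s:taylor}(a), the map $q_2:H_U\to Q$ extends to a morphism from this tube to $H$. So the identity of $q_2^*\cF$ is nuclear on $q_2^{-1}(Q^\circ)$, and Lemma~\ref{s:factor} gives the acyclicity. For $U=X$, Lemma~\ref{s:sorites}(c) then shows that $N(\cA,\cF\otimes\cI)$ vanishes along $\delta(Q^\circ)$. This gives the converse implication and \eqref{e:support}.
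\end{proof}

\subsection{}\label{s:exist}
\begin{proposition}
The sheaf $\cF$ is micro-supported on $C(\cF)$.
\end{proposition}
\begin{proof}
Let $(h,f)$ be $C(\cF)$-transversal. Then $f$ is a submersion near $h^{-1}(\supp\cF)$. So we may assume that $U$ is a chart and $f$ a submersion. We first show that the composite $H_U\to U\to Y$ is $q_2^*\cF$-acyclic near every point $z$.

If $q_2(z)\notin\Sigma(\cF)$, this follows from Lemma~\ref{s:H} and Lemma~\ref{s:sorites}(a). Otherwise we claim that $X\leftarrow H_U\to Y$ is $T^*X$-transversal at $z$, so that Proposition~\ref{s:kunneth} applies. The pair $X\leftarrow P_U\to Y$ is $T^*X$-transversal, which proves the claim if $\vep(z)\ne0$. If $\vep(z)=0$, then $z=\delta(u,\xi)$ with $0\ne\xi\in C(\cF)_{h(u)}$. By \eqref{e:omega}, the claim says that $h^*\xi$ is not in the image of $f^*$, and this holds by transversality.

Let $\bar H=H_U/\GG_m\subset P_U\times\PP^{n-1}$, with its proper projection $\rho$ to $P_U$. By what we have shown and Lemma~\ref{s:sorites}(b), $fp_1$ is acyclic for $p_2^*\cF\otimes\rho_*\Lambda$. It is also acyclic for $p_2^*\cF$, by Proposition~\ref{s:kunneth}. The fibers of $\rho$ are $\PP^{n-1}$ over $\sigma(U)$ and $\PP^{n-2}$ elsewhere. So the powers of the hyperplane class give a triangle
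\[\bigoplus_{a=0}^{n-2}\Lambda\tw{-a}\to\rho_*\Lambda\to\sigma_*\Lambda\tw{1-n}.\]
Tensoring with $p_2^*\cF$ shows that $fp_1$ is $\sigma_*h^*\cF$-acyclic. Hence $f$ is $h^*\cF$-acyclic.
\end{proof}

\subsection{}\label{s:min}
\begin{lemma}
Let $g:X'\to X$ be a submersion. If $g^*\cF$ is micro-supported on $C'$, then $C'\supset g^\circ C(\cF)$.
\end{lemma}
\begin{proof}
We may assume that $X'$ is a chart whose coordinates extend those of $X$. Over the open set where $C'$ is empty, the zero function to $\A^1$ is $C'$-transversal, and its acyclicity forces $g^*\cF=0$. So $C'$ contains the zero section over $\supp g^*\cF=g^{-1}(\supp\cF)$.

Let $\xi\ne0$ and suppose $(x',g^*\xi)\notin C'$. Let $Z\subset P'\times(\A^n\smallsetminus0)$ be the preimage of $H$ under the submersion of \S\ref{s:taylor}(b), and let $z$ be its diagonal point $(x',\xi)$. At $z$, the only relation among the cotangent spaces of the factors is $(-g^*\xi,g^*\xi,0)$. So the pair
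\[X'\xleftarrow{p_2}Z\xrightarrow{(p_1,\xi)}X'\times(\A^n\smallsetminus0)\]
is $C'$-transversal near $z$. By Lemma~\ref{s:sorites}(c) and regular base change, the pullback of $N(\cF,\cF)$ to $Z$ vanishes near $z$. As $Z\to H$ is flat, $(g(x'),\xi)\notin\Sigma(\cF)$.
\end{proof}

For $g=\id$ we find that $SS(\cF)$ exists and equals $C(\cF)$. For general $g$ the lemma gives one inclusion in (iii). The other holds because $(gh,f)$ is $C$-transversal whenever $(h,f)$ is $g^\circ C$-transversal. The case of open immersions shows that the singular supports on charts glue. This proves (i) and (iii).

If $q\in Q\smallsetminus\Sigma(\cF)$, the pair $X\xleftarrow{p_1}H\xrightarrow{q_2}Q$ is $SS(\cF)$-transversal near $\delta(q)$. So $q_2^*\cF^\vee\otimes q_1^*\cF\to\sHom(q_2^*\cF,q_1^*\cF)$ is an isomorphism there. By biduality this is the map defining $N(\cF^\vee,\cF^\vee)$. Hence $\Sigma(\cF^\vee)\subset\Sigma(\cF)$, and (iv) follows by symmetry.

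The inclusion in (vii) follows from Lemma~\ref{s:H}, since nuclearity is stable under pullback. The equalities hold because $N$ commutes with regular morphisms and universal homeomorphisms. An extension of fields becomes regular on perfect closures. Finally, $N$ commutes with reduction modulo $\varpi$ and with inverting $\ell$. By Nakayama's lemma, for $\Lambda=\cO$ we get
\begin{equation}\label{e:coeff}
SS(\cF)=SS(\cF/\varpi)\supset SS(\cF[\ell^{-1}]).
\end{equation}

\subsection{}\label{s:amp}
We turn to the dimension. A point $q\in Q$ has codimension $n$ exactly when $d(q)=n$.
\begin{proposition}
If $\Lambda$ is a field and $\cA,\cB\in D(X/S)$ are perverse, then
\[M(\cA,\cB)\in\dD^{\le n+1}\qquad\text{and}\qquad M(\cA,\cB\otimes\cJ)\in\dD^{\ge n}.\]
\end{proposition}
\begin{proof}
Let $\cK=p_1^*\cA^\vee[2n]\otimes p_2^*\cB$ on $P$. We first show that $\cK\in\dD^{\le0}$ and $\cK\otimes\cJ\in\dD^{\ge0}$.

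In (A), $\cK$ lies in $D(P/S)$ and is perverse on fibers. On the fiber over a point $s\in S$ of codimension $c$, the function $d$ is the usual dimension function minus $c$. This gives the first assertion. The $!$-restriction of $\cK\otimes\cJ$ to that fiber is $\cK_s\otimes i_s^!\cJ$, by acyclicity over $S$. It is zero for $s\notin S^\circ$ and is $\cK_s\tw{-c}$ for $s\in S^\circ$. This gives the second.

In (B) and (C), let $z\in P$. By Lemma~\ref{s:jac}(a), regular parameters at $p_1z$ and at $p_2z$ together have independent differentials at $z$. So $d(z)\le d(p_1z)+d(p_2z)$. Since $\cA^\vee[2n]$ and $\cB$ are perverse, $\cK\in\dD^{\le0}$. For the same reason $p_1^*\cA\otimes p_2^*\cB^\vee[2n]\in\dD^{\le0}$. By \eqref{e:product} and biduality, its Verdier dual is a twist of $\cK$. So $\cK\in\dD^{\ge0}$.

Let $i:H\to P\times(\A^n\smallsetminus0)$ be the inclusion, and let $\cK'$ be the pullback of $\cK\otimes\cI[n]$ to the target. It satisfies the same perverse bound as $\cK\otimes\cI$. The map $(p_2,\xi,\xi\cdot\vep):P\times(\A^n\smallsetminus0)\to\A^1_Q$ is a submersion, so $i^!\tw1=i^*$ on sheaves pulled back along $p_2$. With \eqref{e:product}, this gives a triangle
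\[i^*\cK'\to i^!\cK'\tw1\to N(\cA,\cB\otimes\cI)[3n].\]
The complement of $i$ is an affine open immersion. So $i^*$ has perverse amplitude $[-1,0]$ and $i^!$ has amplitude $[0,1]$. Hence the third term lies in $\dD^{\le-1}$ for $\cI=\Lambda$, and in $\dD^{\ge-2}$ for $\cI=\cJ$. Since $M$ is a twist of $N[2n-2]$, the proposition follows.
\end{proof}

\subsection{}\label{s:upper}
\begin{proposition}
If $\Lambda$ is a field and $\cF$ is perverse, then $d(q)\le n$ for every $q\in\Sigma(\cF)$.
\end{proposition}
\begin{proof}
Suppose $d(q)\ge n+1$. Let $X'=X\times\A^1$, with last coordinate $y$ and dual coordinate $\eta$. We mark the objects attached to $X'$ with a prime. Let $j$ be the inclusion of $\{y\ne0\}$. On $X'$ we have a triangle $\cB_1\to\cF\to\cA$, where
\[\cB_1=\cF\otimes j_!\Lambda,\qquad\cA=\cF\otimes\Lambda_{\{y=0\}}.\]
These sheaves lie in $D(X'/S)$, and $\cB_1[1]$ is perverse.

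\emph{Step 1: choice of a point.} Let $q_0\in Q'$ be the generic point of the line $\{q\}\times\{y=0\}\times\A^1_\eta$. We claim that $q_0\in\Sigma(\cA)$. Otherwise $q_1:H'\to Q'$ is $q_2^*\cA$-acyclic near $\delta(q_0)$, by Lemma~\ref{s:H}. Restrict it over $\{y=0\}\subset Q'$. The restricted sheaf is supported on $\{q_1^*y=q_2^*y=0\}$, which near $\delta(q_0)$ is $H\times\A^1_\eta$. So $H\times\A^1\to Q\times\A^1$ is $q_2^*\cF$-acyclic near $\delta(q_0)$. By Lemma~\ref{s:sorites}(c), $N(\cF,\cF)$ then vanishes near $\delta(q)$, contrary to $q\in\Sigma(\cF)$.

Let $q'$ be a generic point of $\Sigma(\cA)$ specializing to $q_0$. Then $d(q')\ge n+2$, $y(q')=0$, $\eta(q')\ne0$ and $M'(\cA,\cA)_{q'}\ne0$. By (iii), the singular support of $\cF$ on $X'$ lies in $\{\eta=0\}$. So $M'(\cA,\cF)_{q'}=0$ by \eqref{e:support}. The triangle gives $M'(\cA,\cB_1)_{q'}\ne0$.

Now replace $Q'$ and $H'$ by their strict localizations at $q'$ and $\delta(q')$. With $\cL_m$ as in \S\ref{s:jordan}, put
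\[\cB_m=\cF\otimes j_!\cL_m,\qquad V_m=\Gamma\big(H',\sHom(q_1^*\cA,q_2^*\cB_m)\big).\]
The stalk of $\cB_m$ at $q'$ is zero. So $V_1$ is the stalk of $N'(\cA,\cB_1)$, and $V_1\ne0$.

\emph{Step 2: $\dim V_m=m\dim V_1$.} There are triangles $\cB_m\to\cB_{m+1}\to\cB_1\xrightarrow{u_m}\cB_m[1]$. Proposition~\ref{s:amp} on $X'$ puts $M'(\cB_1,\cB_1)_{q'}$ in degrees $\le n+2-d(q')\le0$. By d\'evissage the same holds for $M'(\cB_1,\cB_m)_{q'}$. Its $H^1$ therefore vanishes, and $u_m$ is nuclear.

As in the proof of Lemma~\ref{s:H}, $q_2^*u_m$ is nuclear for a tube over $H'$ lying over $q_1$. By Lemma~\ref{s:factor}, the map $V_1\to V_m[1]$ factors through the stalk of $q_1^*\cA^\vee\otimes q_2^*\cB_m[1]$, which is zero. So $\dim V_{m+1}=\dim V_m+\dim V_1$.

\emph{Step 3: $\dim V_m$ is bounded.} The sheaf $\cF$ is constant in the direction of the coordinate $y$. Relative purity gives $j_*j^*\cF=\cF\otimes j_*\Lambda$, and then $j_*(\cF\otimes\cL_m)=\cF\otimes j_*\cL_m$ by d\'evissage. On $\{y=0\}$, the complex $j_*\cL_m$ has two cohomology sheaves, the kernel and cokernel of $T$, each constant of rank one. So the cone of $\cB_m\to j_*(\cF\otimes\cL_m)$ is an extension of two shifts of $\cA$. Its contribution to $\dim V_m$ is bounded independently of $m$.

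By regular base change along $q_2$, the contribution of $j_*(\cF\otimes\cL_m)$ is
\[\dim\Gamma\big(H'[1/q_2^*y],\ \sHom(q_1^*\cA,q_2^*\cF)\otimes\cL_m\big).\]
This is bounded by Lemma~\ref{s:jordan}. Steps 2 and 3 contradict $V_1\ne0$.
\end{proof}

\subsection{}\label{s:val}
The lower bound in Proposition~\ref{s:amp} involves $\cJ$. The next lemma shows that this loses nothing. It holds for every $\Lambda$.
\begin{lemma}
If $\cF\to\cF\otimes\cJ$ is nuclear on an open set $Q^\circ\subset Q_i$, then $Q^\circ\cap\Sigma(\cF)=\emptyset$.
\end{lemma}
\begin{proof}
In (B) and (C) this is Lemma~\ref{s:H}. In (A), let $Y=\A^1_S\times(\A^n\smallsetminus0)$, and let $\pi:Q\to Y$ be the smooth map $(x,\xi)\mapsto(\xi\cdot x,\xi)$. Then $H$ is an open neighborhood of the diagonal in $Q\times_YQ$. By Lemma~\ref{s:sorites}(c), it suffices to show that $\cF$ is universally locally acyclic for $\pi|_{Q^\circ}$. By \cite[Theorem 4.4]{HS}, we may check this after base change to a valuation ring $V\to Y$ of rank one with algebraically closed fraction field, and we may replace $V$ by a faithfully flat extension.

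We can realize such an extension as a quotient of a valuation ring $V'\to Y$ of finite rank, with algebraically closed fraction field, whose generic point lies over $S^\circ$. Indeed, let $t\in Y$ be the image of the generic point of $V$. If $t$ lies over $S^\circ$, take $V'=V$. Otherwise choose a discrete valuation ring of the function field of $Y_{\mathrm{red}}$ centered at $t$. Extend it to a rank one valuation ring $W$ with algebraically closed fraction field whose residue field contains $\Frac V$ over $k(t)$. Extend $V$ to a rank one valuation ring of this residue field, and let $V'$ be its preimage in $W$.

It is enough to prove universal local acyclicity over $V'$. Let $j$ be the open immersion of the generic point. On $\Spec V'$ the map $\Lambda\to\cJ$ has the retraction $\cJ\to j_*j^*\cJ=j_*\Lambda=\Lambda$. So $\id_\cF$ is nuclear on $Q^\circ_{V'}$.

By \cite[Theorem 4.1]{HS}, on schemes of finite presentation over $V'$ the functor $j_*$ preserves constructibility, and a sheaf $\cB$ is universally locally acyclic exactly when $\Phi(\cB)=\Cone(\cB\to j_*j^*\cB)[-1]$ vanishes. This $\Phi$ is the functor of Lemma~\ref{s:factor}, with $\cA=\Lambda$ and $\cG$ the constant sheaf on the complement of the generic point. The proof of that lemma uses only \eqref{e:purity} and the commutation of $\Phi$ with $q_1^*$ and $q_2^*$. Both hold here because $q_1$ and $q_2$ are smooth. Since $\Phi(\Lambda)=0$ on the smooth scheme $Q^\circ_{V'}$, we obtain $\Phi(\cF)=0$.
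\end{proof}

\subsection{}\label{s:lower}
\begin{proposition}
Let $\Lambda$ be a field, $\cF$ perverse, and $q$ a generic point of $\Sigma(\cF)$. Then $d(q)=n$ and $H^0(M(\cF,\cF\otimes\cJ)_q)\ne0$.
\end{proposition}
\begin{proof}
Put $M=M(\cF,\cF\otimes\cJ)$. By \eqref{e:support}, near $q$ it is supported on the closure of $q$. So its stalk and costalk at $q$ agree, and they lie in degrees $\ge n-d(q)$ by Proposition~\ref{s:amp}. By Proposition~\ref{s:upper}, $n-d(q)\ge0$.

If either assertion fails, $M_q$ lies in degrees $\ge1$. By constructibility, so does $M$ on a neighborhood $Q^\circ$ of $q$. Then $H^0(Q^\circ,M)=0$, so $\cF\to\cF\otimes\cJ$ is nuclear on $Q^\circ$. This contradicts Lemma~\ref{s:val}.
\end{proof}

\subsection{}
It remains to deduce (v), (ii) and (vi).

\begin{proof}[Proof of Theorem~\ref{s:main}(v)]
Suppose first that $\Lambda$ is a field. Let $\cG\to\cF\to\cF''$ be a triangle in $D(X/S)$, with $\cG$ perverse and $\cF''$ in perverse degrees $\ge0$. Let $q$ be a generic point of $\Sigma(\cG)$, so that $d(q)=n$. For perverse $\cB$, the sheaf $M(\cG,\cB\otimes\cJ)$ lies in $\dD^{\ge n}$, and $d\le n$ on its support by \eqref{e:support} and Proposition~\ref{s:upper}. So its stalk at $q$ lies in degrees $\ge0$. By d\'evissage the same holds with $\cF''$ in place of $\cB$. Therefore
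\[0\ne H^0(M(\cG,\cG\otimes\cJ)_q)\hookrightarrow H^0(M(\cG,\cF\otimes\cJ)_q),\]
and $q\in\Sigma(\cF)$ by \eqref{e:support}. Also $\supp\cG\subset\supp\cF$, since $\cG$ is a subobject of $\pH^0\cF$. Thus $SS(\cG)\subset SS(\cF)$.

The sheaves micro-supported on a given set form a triangulated subcategory. Hence $SS(\cF)=SS(\cG)\cup SS(\cF'')$. This proves the assertion about extensions and, by induction on the amplitude, the assertion about $\pH^i$.

For $\Lambda=\cO$, the sheaf $\pH^i(\cF/\varpi)$ is an extension of $\pH^{-1}((\pH^{i+1}\cF)/\varpi)$ by $\pH^0((\pH^i\cF)/\varpi)$. The assertion follows from \eqref{e:coeff} and the case $\Lambda=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{s:main}(ii)]
By \eqref{e:coeff} and (v), we may assume that $\Lambda$ is a field and $\cF$ is perverse. Components which meet $Q$ have codimension $n$ by Proposition~\ref{s:lower}. Suppose a generic point of $SS(\cF)$ is the zero covector at $x$. Then $x$ lies outside the image of $\Sigma(\cF)$, which is closed. So near $x$ the pair $(\id,\id)$ is $SS(\cF)$-transversal. Lemma~\ref{s:sorites}(c) shows that $\cF$ is dualizable there, that is, lisse. Its support is then open near $x$, so $x$ is a generic point of $X$ and the codimension is again $n$.
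\end{proof}

\begin{proof}[Proof of Theorem~\ref{s:main}(vi)]
We already have \eqref{e:coeff}. Suppose $\cF/\varpi$ is perverse, and let $q$ be a generic point of $\Sigma(\cF)$. The reduction of the perfect complex $M(\cF,\cF\otimes\cJ)_q$ lies in degrees $\ge0$, by the proof of Proposition~\ref{s:lower}. So the complex itself lies in degrees $\ge0$, and its $H^0$ is torsion-free. The second paragraph of that proof shows that this $H^0$ is nonzero. It therefore survives inverting $\ell$, and $q\in\Sigma(\cF[\ell^{-1}])$ by \eqref{e:support}. For a component of $SS(\cF)$ in the zero section, $\cF$ is generically a shift of a nonzero free local system, so this component also lies in $SS(\cF[\ell^{-1}])$. This proves the equality.

For general $\cF$ we argue as in \cite[\S1.5]{Ba}. The quotient of $\pH^i\cF$ by its torsion is an integral model of $\pH^i(\cF[\ell^{-1}])$ with perverse reduction, so the two have the same singular support. After the connecting maps are multiplied by powers of $\ell$, these quotients assemble into an integral model of $\cF[\ell^{-1}]$ in $D(X/S)$. Its singular support is contained in $SS(\cF[\ell^{-1}])$ by (v), and contains it by \eqref{e:coeff}.
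\end{proof}

\begin{thebibliography}{SXY}
\bibitem[Ba]{Ba} O. Barrett, \emph{The singular support of an $\ell$-adic sheaf}, arXiv:2309.02587.
\bibitem[Be]{Be} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016), 1797--1819.
\bibitem[Be2]{Be2} A. Beilinson, \emph{How to glue perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987.
\bibitem[BH]{BH} B. Bhatt and D. Hansen, \emph{The six functors for Zariski-constructible sheaves in rigid geometry}, Compos. Math. 158 (2022).
\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015).
\bibitem[Fa]{Fa} L. Fargues, \emph{Filtration de monodromie et cycles \'evanescents formels}, Invent. Math. 177 (2009).
\bibitem[HS]{HS} D. Hansen and P. Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. 3 (2023).
\bibitem[HY]{HY} H. Hu and E. Yang, \emph{Relative singular support and the semi-continuity of characteristic cycles for \'etale sheaves}, Selecta Math. 24 (2018), 2235--2273.
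\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[KL]{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).
\bibitem[Ku]{Ku} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. 98 (1976).
\bibitem[KuS]{KuS} K. Kurano and K. Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. 61 (2021).
\bibitem[LZ]{LZ} Q. Lu and W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma 10 (2022).
\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.
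\bibitem[OT]{OT} R. Ooe and D. Takeuchi, \emph{Existence and a dimension bound for singular support in mixed characteristic}, arXiv:2612.46028.
\bibitem[Sa1]{Sa1} T. Saito, \emph{Cotangent bundle and micro-supports in mixed characteristic case}, arXiv:2006.00448.
\bibitem[Sa2]{Sa2} T. Saito, \emph{On singular supports in mixed characteristic}, arXiv:2501.07965.
\bibitem[SXY]{SXY} T. Saito, J. Xiong and E. Yang, \emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.
\bibitem[YZ]{YZ} E. Yang and Y. Zhao, \emph{Cohomological Milnor formula and Saito's conjecture on characteristic classes}, Invent. Math. 240 (2025).
\bibitem[Zh]{Zh} T. Zhou, \emph{A microlocal theory for Zariski-constructible sheaves on rigid analytic varieties}, arXiv:2507.18604.
\end{thebibliography}
\end{document}
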